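\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\defn}{\textbf}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Qn}{\mathcal{Q}}
\newcommand{\Vm}{\mathcal{V}^{\mathrm{m}}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\qLie}{\mathsf{qLie}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Der}{\mathit{Der}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\Hom}{\mathit{Hom}}
\newcommand{\Rep}{\mathit{Rep}}
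\newcommand{\ihom}{\underline{\mathit{hom}}}

\begin{document}

\title{Representable representations and the pentagon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which varieties of algebras have representable representations, for any commutative base ring, any set of multilinear operations and any identities. They are the varieties whose representations obey the same identities as those of quasi-Lie algebras for a symmetric tensor product, possibly without unit, on a category of modules. Over a field, if no operation is unary and finitely many are binary, the pentagon equation forces this tensor product to be zero or the ordinary one. In particular, over an infinite field of characteristic different from~$2$, every non-abelian variety of this kind with representable representations is term equivalent to the variety of Lie algebras. With infinitely many multiplications this is false. In characteristic~$2$ we correct the known classification: over an infinite field there are infinitely many non-abelian varieties with representable representations, exactly three of which are action representable. No computer calculation is used.
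\end{abstract}

\maketitle

\section*{Introduction}

The actions on a Lie algebra $X$ are classified by morphisms into $\Der(X)$, and the representations on a vector space $X$ by morphisms into $\gl(X)$. The first property is \emph{action representability} in the sense of Borceux, Janelidze and Kelly~\cite{BJK,BJK2}. The second, \emph{representability of representations}, was singled out by Garc\'ia-Mart\'inez, Tsishyn, Van der Linden and Vienne. Their main result \cite[Theorem~6.1]{GTVV} states that, among varieties of algebras with one bilinear multiplication over an infinite field, it holds only for abelian, Lie and quasi-Lie algebras. The proof relies on a Gr\"obner basis computation. They ask whether the computation can be avoided, what happens with several multiplications, and how their condition relates to \emph{local algebraic cartesian closedness}, which had been used to characterise Lie algebras in~\cite{GV}.

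The strongest result we know for several multiplications is due to Mancini~\cite{Mancini}. In characteristic different from $2$, a variety defined by multilinear identities in finitely many bilinear multiplications can be presented with $p$ commutative and $q$ anticommutative ones, all linearly independent. He shows that a non-abelian action representable such variety is term equivalent to that of Lie algebras provided that $p=0$, or $q=0$, or $p=q=1$ and the field is infinite.

Here we treat arbitrary varieties of multilinear algebras over a commutative ring. We show that representability of representations produces a symmetric tensor product on the abelian algebras, whose associativity constraint is one of the two terms of a Jacobi identity. This leads to a necessary and sufficient condition (Theorem~\ref{Main General}). For algebras over any operad without constants, it shows that the three categorical conditions above are equivalent, and that they hold precisely for quasi-Lie algebras with respect to such a tensor product.

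Over a field, when no operation is unary and finitely many are binary, the associativity constraint is a finite-dimensional solution of the pentagon equation. From this we deduce that only ordinary Lie representations and trivial ones occur (Theorem~\ref{Main Field}). This covers all pairs $(p,q)$, all characteristics, finite fields, operations of higher arity and non-multilinear identities. The finiteness assumption cannot be dropped (Example~\ref{Exotic}). It also turns out that \cite[Theorem~6.1]{GTVV} needs a correction in characteristic~$2$: the quasi-Lie algebras satisfying $(xy)(xy)=0$ form an action representable variety which is missing from its list.

\subsection*{Overview of the text}
Section~\ref{Preliminaries} introduces representation identities and shows that they decide whether representations are representable. In Section~\ref{Homogeneity} we prove that representability makes these identities homogeneous, which reduces the problem to operads. Section~\ref{Pentagon} constructs the tensor product, and Section~\ref{Finite} identifies it when there are finitely many multiplications. Section~\ref{Two} deals with the varieties between Lie and quasi-Lie algebras. The main theorems are assembled in Section~\ref{Conclusion}, where we also say what remains open.

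\section{Preliminaries}\label{Preliminaries}

\subsection{Varieties of algebras}
Unless stated otherwise, $\K$ is a commutative unital ring. We fix a set $\Omega$ of operation symbols, each of arity at least $1$. An \defn{algebra} is a $\K$-module with a multilinear operation for each symbol. A \defn{polynomial} in a set of variables $S$ is an element of the free algebra $\Phi(S)$, which has the monomials as a basis. The \defn{type} of a monomial records how often each variable occurs in it. Sorting monomials by type splits a polynomial into \defn{homogeneous components}. The \defn{multilinear} one is that in which each variable occurs once.

A \defn{variety} $\V$ is the category of all algebras satisfying some set of polynomial identities. We write $F(S)$ for its free algebra on $S$. We call $\V$ \defn{homogeneous} if the homogeneous components of its identities are again identities, and \defn{operadic} if it can be defined by multilinear identities. Operadic varieties are homogeneous, and so are all varieties over an infinite field. With one multiplication, $\qLie$ is the variety of \defn{quasi-Lie algebras}, defined by $xy+yx=0$ and $(xy)z=x(yz)-y(xz)$. Adding $xx=0$ gives $\Lie$.

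Let $I(n)$ consist of the multilinear components of the identities $f(x_1,\dots,x_n)$ of $\V$. Composing an identity with a multilinear monomial in new variables, on either side, gives an identity, and this commutes with taking multilinear components. So the $I(n)$ form an ideal in the operad of multilinear polynomials. The quotient $P$ is \defn{the operad of $\V$}, and $\Vm$ denotes the variety of $P$-algebras. The identities of $\Vm$ are spanned by the polynomials obtained from the $I(n)$ by renaming and identifying variables. If $\V$ is homogeneous then $\V\subseteq\Vm$, and if $\V$ is operadic then $\V=\Vm$.

\subsection{Actions and representations}
An \defn{action} of $B$ on $X$ in $\V$ is an isomorphism class of split extensions of $B$ by $X$. Equivalently, it is a $\V$-algebra structure $B\ltimes X$ on $B\oplus X$ having $B$ as a subalgebra and $X$ as an ideal. An algebra is \defn{abelian} if its operations of arity at least $2$ vanish. A \defn{representation} (or Beck module) is an action for which every operation with two or more arguments in $X$ vanishes; then $X$ is abelian. Pulling back gives contravariant functors $\Act(-,X)$ and $\Rep(-,X)$ on $\V$.

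The variety is \defn{action representable} if each $\Act(-,X)$ is represented by an algebra $[X]$, the \defn{actor} of $X$. It has \defn{representable representations} if $\Rep(-,X)$ is representable for each abelian $X$.

\begin{lemma}\label{AR to RR}
An action representable variety has representable representations.
\end{lemma}
\begin{proof}
Let $X$ be abelian and let $A=B\ltimes X$ be any action. The action of $A$ on its ideal $X$ is classified by some $\chi\colon A\to[X]$. Its restriction to $X\subseteq A$ is the trivial action, so $\chi(X)=0$. An operation with one argument in $X$ depends on the other arguments only through $\chi$, so it vanishes if a second argument lies in $X$. Hence $\Rep(-,X)=\Act(-,X)$.
\end{proof}

\subsection{Representation identities}
Let $z$ be a variable outside $S$. For a polynomial $f$ in $S\cup\{z\}$, write $f_{[1]}$ for its part of degree one in $z$. The polynomials of degree one in $z$ form an associative algebra $E(S)$ with unit $z$, where $uv$ is obtained by substituting $v$ for $z$ in $u$. It is freely generated by the monomials $\omega(w_1,\dots,z,\dots,w_n)$, with $\omega\in\Omega$ and the $w_i$ monomials in $S$. The \defn{representation identities} of $\V$ are the elements of the two-sided ideal
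\[
J(S)=\{f_{[1]}\mid f\in\Phi(S\cup\{z\})\text{ is an identity of }\V\}.
\]
We put $U(S)=E(S)/J(S)$ and $R=U(\emptyset)$. Substituting polynomials in $S'$ for the variables in $S$ induces an algebra morphism $U(S)\to U(S')$. We write $\V\sim\W$ when two varieties have the same representation identities. The name is explained by the following standard fact.

\begin{lemma}\label{Modules}
The abelian algebras of $\V$ are the $R$-modules. The representations of $F(S)$ on such an $X$ are the extensions of its $R$-module structure to $U(S)$. In particular, $J(S)$ consists of the elements of $E(S)$ which vanish in all representations.
\end{lemma}
\begin{proof}
An $E(S)$-module $X$ is the same as a representation of $\Phi(S)$ in the variety of all algebras. In $\Phi(S)\ltimes X$ we have
\[
f(b_1+x_1,\dots,b_n+x_n)=f(b_1,\dots,b_n)+\sum_i f(b_1,\dots,b_i+z,\dots,b_n)_{[1]}\,x_i .
\]
Suppose that $J(S)X=0$. If $g\in\Phi(S)$ is an identity of $\V$, then $\omega(\dots,g,\dots,z,\dots)$ lies in $J(S)$, so the structure descends to $F(S)\oplus X$. The formula shows that the result lies in $\V$. Conversely, if $F(S)\ltimes X$ lies in $\V$, evaluating an identity $f$ at the generators and at $z=x\in X$ gives $f_{[1]}x=0$. The case $S=\emptyset$ is the first claim, and the regular $U(S)$-module gives the last.
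\end{proof}

\begin{lemma}\label{Transfer}
Suppose that $\V\sim\W$. If $G$ represents $\Rep(-,X)$ in $\W$, then $G$ lies in $\V$ and represents $\Rep(-,X)$ in $\V$.
\end{lemma}
\begin{proof}
Lemma~\ref{Modules} gives bijections $\Rep_\V(F(S),X)\cong\Hom(\Phi(S),G)$, natural with respect to morphisms $\Phi(S')\to\Phi(S)$. If $f\in\Phi(S)$ is an identity of $\V$, the morphisms $\Phi(\{y\})\to\Phi(S)$ given by $y\mapsto f$ and $y\mapsto0$ induce the same map on the left, hence on the right. So $f$ vanishes on $G$. Thus $G\in\V$, and $\Rep_\V(-,X)\cong\Hom(-,G)$ on the free algebras of $\V$.

Given $B\in\V$, let $F$ be free on the elements of $B$, and $F'$ free on the elements of the kernel pair of $F\to B$. The representations of $B$ are the representations of $F$ whose two pullbacks to $F'$ agree, and likewise for morphisms to $G$. Hence the isomorphism extends to all of $\V$.
\end{proof}

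\section{Homogeneity}\label{Homogeneity}

Over a finite field or a ring, the identities of $\V$ need not be homogeneous. The aim of this section is to show that its representation identities are. As in~\cite{BJK2,GTVV}, the starting point is that a representable functor turns coproducts into products.

\begin{lemma}\label{Coproduct}
If $\V$ has representable representations, then $U(S)$ is the coproduct of the $U(\{s\})$, $s\in S$, in the category of associative $\K$-algebras under $R$.
\end{lemma}
\begin{proof}
Let $A$ be this coproduct and $\phi\colon A\to U(S)$ the canonical map. Since $\Rep(F(S),X)=\prod_s\Rep(F(\{s\}),X)$, every $A$-module structure extends uniquely along $\phi$. Applied to the faithful module $A$, this shows that $\phi$ is injective.

If $g\colon X\to Y$ is $A$-linear, so is the automorphism $(x,y)\mapsto(x,y+g(x))$ of $X\oplus Y$. By uniqueness of extensions it is $U(S)$-linear, hence so is $g$. For $g=\phi$ we find that $\phi(A)$ is a left ideal containing $1$.
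\end{proof}

Let $P$ be an operad with $P(0)=0$, and put $R=P(1)$ and $M=P(2)$. We view $M$ as an $R$-bimodule through its output and its second input. We say that $P$ satisfies the \defn{comb condition} if for all $n\geq1$ the map
\begin{equation}\label{Comb}
\bigoplus_{\sigma\in S_n}M^{\otimes_R n}\to P(n+1)
\end{equation}
is bijective, where $m_1\otimes\dots\otimes m_n$ in the summand $\sigma$ is sent to the \defn{comb} $m_1(x_{\sigma1},m_2(x_{\sigma2},\dots,m_n(x_{\sigma n},z)\dots))$.

The next proof is in the spirit of Bergman and Hausknecht's description of the representable functors from associative rings to abelian groups~\cite{BH}.

\begin{proposition}\label{RR to Comb}
If $\V$ has representable representations, then its operad satisfies the comb condition and $\V\sim\Vm$.
\end{proposition}
\begin{proof}
Write $T=U(\{x\})=R\oplus T^+$, where $T^+$ is the kernel of the substitution $x\mapsto0$. All tensor products in this proof are over $R$. By Lemma~\ref{Coproduct},
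\[
U(S)=\bigoplus_w U_w,\qquad U_{s_1\cdots s_k}=T^+(s_1)\cdots T^+(s_k)\cong(T^+)^{\otimes k},
\]
where $w$ runs over the words in $S$ with no two adjacent letters equal, and the empty word contributes $R$.

For $t\in T^+$, setting variables equal to zero shows that $t(y_1+\dots+y_k)$ is $\sum_i t(y_i)$ plus components on words of length at least $2$. Hence substituting a sum of new variables for $s$ maps $U_w$ into the sum of those $U_{w'}$ for which $w'$ arises from $w$ by replacing each occurrence of $s$ with a non-empty word in the new variables. Note that $w'$ determines $w$.

\emph{Step 1: a multilinear $u\in E(\{x_1,\dots,x_n\})$ has components only on the words $x_{\sigma1}\cdots x_{\sigma n}$, $\sigma\in S_n$.} Setting $x_i=0$ kills $u$, so $u$ has no component on a word missing $x_i$. Suppose that $x_i$ occurs more than once in $w$. Let $w'$ be obtained by replacing the first occurrence with $y_1$ and the others with $y_2$. After the substitution $x_i\mapsto y_1+y_2$, the $w'$-component of $u$ is a copy of its original $w$-component. It is also zero, because by additivity $u$ becomes a sum of two terms, each involving only one of $y_1$, $y_2$. We denote the remaining components by $u_\sigma\in(T^+)^{\otimes n}$.

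\emph{Step 2: $T$ is graded by the degree in $x$.} Let $T_k\subseteq T$ be the image of the polynomials of degree $k$ in $x$. For $k\geq1$, define a bimodule map $\theta_k\colon T\to(T^+)^{\otimes k}$ by substituting $y_1+\dots+y_k$ for $x$ and taking the component on $y_1\cdots y_k$. Let $\mu_k\colon(T^+)^{\otimes k}\to T$ be the multiplication.

A polynomial missing one of the $y_i$ has no component on $y_1\cdots y_k$, so $\theta_k(T_j)=0$ for $j<k$. An element of $T_k$ has the form $t=u(x,\dots,x)$ with $u$ multilinear. Up to terms missing a variable, $t(y_1+\dots+y_k)$ is $\sum_{\pi\in S_k}u(y_{\pi1},\dots,y_{\pi k})$. By Step~1 we get $\theta_k(t)=\sum_\sigma u_\sigma$, whence $\mu_k\theta_k(t)=t$. So the top term of any relation $t_0+\dots+t_k=0$ with $t_j\in T_j$ vanishes, and $T=\bigoplus_kT_k$. Put $M=T_1$.

\emph{Step 3: each $u_\sigma$ lies in the direct summand $M^{\otimes n}$ of $(T^+)^{\otimes n}$.} Let $k$ be the highest degree occurring in the $i$-th tensor factor of $u_\sigma$, and suppose that $k\geq2$. Substitute $y_1+\dots+y_k$ for $x_{\sigma i}$. By additivity of $u$, there is no component on the word obtained from $x_{\sigma1}\cdots x_{\sigma n}$ by replacing $x_{\sigma i}$ with $y_1\cdots y_k$. This says that applying $\theta_k$ to the $i$-th factor kills $u_\sigma$. Applying $\mu_k$ next, we see that the part of degree $k$ is zero, a contradiction.

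\emph{Step 4: conclusion.} Every monomial comes from a multilinear one by identifying variables, so Step~3 shows that $\mu_k\colon M^{\otimes k}\to T_k$ is surjective. It is injective since $\theta_k(m_1\cdots m_k)=m_1\otimes\dots\otimes m_k$. Thus $T$ is the tensor algebra $\mathbf T_R(M)$, and
\[
U(S)=\mathbf T_R\Bigl(\bigoplus_{s\in S}M\Bigr).
\]
By Step~3 again, $E(S)\to U(S)$ preserves types, so $J(S)$ is spanned by homogeneous polynomials. In particular $I(n+1)$, which consists of the multilinear components of elements of $J(\{x_1,\dots,x_n\})$, is contained in that ideal. Hence $P(n+1)$ is the multilinear part of $U(\{x_1,\dots,x_n\})$. This gives $P(1)=R$, $P(2)=M$ and the comb condition.

It also shows that every representation identity of $\Vm$ is one of $\V$. We obtain maps $\mathbf T_R(\bigoplus_sM)\to U_{\Vm}(S)\to U(S)$. The first is surjective because combs span $P$, and the composite is bijective. So the second is bijective, that is, $\V\sim\Vm$.
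\end{proof}

\section{The Jacobi identity and the pentagon}\label{Pentagon}

We now identify the operads satisfying the comb condition. Let $R$ be an associative unital $\K$-algebra. A \defn{tensor structure} on the category $\Mod_R$ of left $R$-modules is a bifunctor $\boxtimes$, $\K$-linear and colimit-preserving in each variable, together with natural isomorphisms
\[
\alpha\colon(X\boxtimes Y)\boxtimes Z\to X\boxtimes(Y\boxtimes Z),\qquad\tau\colon X\boxtimes Y\to Y\boxtimes X
\]
satisfying $\tau^2=1$ and the pentagon and hexagon axioms. No unit object is required; the coherence theorem~\cite{MacLane} holds without one. A \defn{quasi-Lie algebra} for $\boxtimes$ is a module $L$ with a morphism $\beta\colon L\boxtimes L\to L$ such that
\[
\beta\tau=-\beta,\qquad\beta(\beta\boxtimes1)=\beta(1\boxtimes\beta)\,\alpha\,(1-\tau\boxtimes1).
\]
An operadic variety is \defn{of Lie type} if it is isomorphic to the category of quasi-Lie algebras for some tensor structure, by a functor which keeps the underlying $\K$-modules. Lie superalgebras and differential Lie algebras are familiar examples in characteristic zero.

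\begin{proposition}\label{Comb to Lie}
If an operad $P$ satisfies the comb condition, then its variety of algebras is of Lie type, for the product $X\boxtimes Y=P(2)\otimes_{R\otimes R}(X\otimes Y)$ on modules over $R=P(1)$.
\end{proposition}
\begin{proof}
Abbreviate $X\boxtimes Y$ to $XY$, and let $c\colon XY\to YX$ be induced by the $S_2$-action on $P(2)$. Put
\[
P\langle X_1,\dots,X_n\rangle=P(n)\otimes_{R^{\otimes n}}(X_1\otimes\dots\otimes X_n).
\]
Composition in $P$ gives a natural map $\gamma$ to this module from each bracketed product of the $X_i$, taken in any order. These maps are compatible with $c$ and with nesting of products. Tensoring~\eqref{Comb} with the modules shows that $\gamma$ identifies $P\langle X_1,\dots,X_n,Z\rangle$ with $\bigoplus_\sigma X_{\sigma1}(\cdots(X_{\sigma n}Z))$.

\emph{The associativity constraint.} In $P\langle X,Y,Z\rangle$, let $A_X$, $A_Y$, $A_Z$ be the images of $X(YZ)$, $Y(XZ)$, $(XY)Z$. Use~\eqref{Comb} for $n=2$, with each of the three modules in the last position. We find that the three maps $\gamma$ are injective and that any two of $A_X$, $A_Y$, $A_Z$ are complementary. Hence the projection $A_Z\to A_X$ along $A_Y$ is a natural isomorphism $\alpha_{X,Y,Z}\colon(XY)Z\to X(YZ)$. Exchanging $X$ and $Y$ identifies the other projection, so that
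\begin{equation}\label{Jacobi}
\gamma_{(XY)Z}=\gamma_{X(YZ)}\,\alpha_{X,Y,Z}+\gamma_{Y(XZ)}\,\alpha_{Y,X,Z}\,(c\boxtimes1).
\end{equation}

\emph{The hexagon.} Write $a\in A_Z$ as $a_X+a_Y$. Then $\alpha_{X,Y,Z}$ sends $a$ to $a_X$. The map $\alpha_{Y,Z,X}\,c_{X,YZ}$ is the projection $A_X\to A_Y$ along $A_Z$, so it sends $a_X=a-a_Y$ to $-a_Y$. On the other hand, $(1\boxtimes c)\,\alpha_{Y,X,Z}\,(c\boxtimes1)$ sends $a$ to $a_Y$. For $\tau=-c$ this reads $\alpha\tau\alpha=(1\boxtimes\tau)\alpha(\tau\boxtimes1)$.

\emph{The pentagon.} Use~\eqref{Jacobi} to expand $((XY)Z)V$ into combs ending in $V$. By~\eqref{Comb} for $n=3$, the component on $X(Y(ZV))$ does not depend on how we proceed.

Starting with the outer product gives terms in $(XY)(ZV)$ and $Z((XY)V)$. The second yields only combs beginning with $Z$, so the component is $\alpha_{X,Y,ZV}\,\alpha_{XY,Z,V}$.

Starting with the inner product gives terms in $(X(YZ))V$ and $(Y(XZ))V$. The first expands into the orders $XYZ$, $XZY$, $YZX$, $ZYX$, and the second into $YXZ$, $YZX$, $XZY$, $ZXY$. So the component is $(1\boxtimes\alpha_{Y,Z,V})\,\alpha_{X,YZ,V}\,(\alpha_{X,Y,Z}\boxtimes1)$. Equality of the two expressions is the pentagon axiom.

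\emph{The algebras.} Let $Q$ be the operad generated by $R$ and $P(2)$, subject to the relations of $P$ in arities $1$ and $2$ and to~\eqref{Jacobi}. Its algebras are the quasi-Lie algebras for $\boxtimes$. By symmetry, any composite of binary operations can be written as $w_1(w_2(\cdots(w_kz)))$, and~\eqref{Jacobi} shortens the $w_i$ until they are variables. So combs span $Q(n+1)$. The bijection~\eqref{Comb} thus factors as a surjection onto $Q(n+1)$ followed by $Q(n+1)\to P(n+1)$. Hence $Q\cong P$.
\end{proof}

\begin{remark}
For the bifunctor $\boxtimes$, compare the bilinear product of Deval, Hartl and Van der Linden~\cite{DHV}. For the hexagon, compare the matrix equations imposed on the identities of degree three in~\cite{Mancini}.
\end{remark}

The converse is the classical argument for Lie algebras.

\begin{proposition}\label{Lie to AR}
A variety of Lie type is action representable.
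\end{proposition}
\begin{proof}
The functor $-\boxtimes Y$ preserves colimits, so it has a right adjoint $\ihom(Y,-)$. Composition makes $\ihom(X,X)$ an associative algebra for $\boxtimes$, and its commutator makes it a quasi-Lie algebra $\gl(X)$. For a quasi-Lie algebra $X$, let $\Der(X)$ be the kernel of the morphism $\gl(X)\to\ihom(X\boxtimes X,X)$ expressing $d[x,y]-[dx,y]-[x,dy]$. The usual proof that a commutator of derivations is a derivation uses each variable once in every term, so by coherence it applies here. Thus $\Der(X)$ is a subalgebra.

An antisymmetric bracket on $B\oplus X$, with $B$ a subalgebra and $X$ an ideal, is determined by a morphism $B\boxtimes X\to X$, that is, by a morphism of modules $\rho\colon B\to\gl(X)$. The Jacobi identity on the summands with two factors $B$ says that $\rho$ preserves brackets. On those with two factors $X$ it says that $\rho$ lands in $\Der(X)$. Therefore $\Act(-,X)\cong\Hom(-,\Der(X))$.
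\end{proof}

Write $B\flat X$ for the kernel of $(1,0)\colon B+X\to B$. By~\cite{Gray}, a variety of algebras is \defn{locally algebraically cartesian closed}, or (LACC), precisely when each functor $B\flat(-)$ preserves binary coproducts.

\begin{proposition}\label{LACC}
An operadic variety is {\rm(LACC)} if and only if it is of Lie type.
\end{proposition}
\begin{proof}
Given a tensor structure, equip $\Mod_\K\times\Mod_R$ with the product
\[
(V,X)\otimes(V',X')=\bigl(V\otimes V',\ (V\otimes X')\oplus(X\otimes V')\oplus(X\boxtimes X')\bigr).
\]
This is a complete and cocomplete additive symmetric monoidal closed category. Garc\'ia-Mart\'inez and Gray~\cite{GG} proved that the quasi-Lie algebras in such a category (which they call Lie algebras) form an (LACC) category. Those with $V=0$ are closed under kernels and coproducts, so they inherit the property.

Conversely, assume (LACC). Take $B=F(S)$ with $S$ finite, $X=F(\{x\})$ and $Y=F(\{y\})$. The part of $B\flat X+B\flat Y$ of degree one in both $x$ and $y$ is the $\boxtimes$-product of the degree one parts of $B\flat X$ and $B\flat Y$. Taking multilinear parts in $B\flat X+B\flat Y\cong B\flat(X+Y)$ therefore gives
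\begin{equation}\label{Double}
\bigoplus_{S=S_1\sqcup S_2}P(S_1,x)\boxtimes P(S_2,y)\cong P(S,x,y),
\end{equation}
where $P(\dots)$ denotes the multilinear operations in the variables listed. When $S$ has one element, this is~\eqref{Comb} for $n=2$ with that element in the last position. So~\eqref{Jacobi} holds with $\alpha$ invertible.

By induction on the arity, the left side of~\eqref{Double} is the direct sum of the products $(a_1(\cdots(a_kx)))\,(b_1(\cdots(b_ly)))$, one for each ordering $a_1\cdots a_k\,x\,b_1\cdots b_l$ of $S\cup\{x\}$. Repeated use of~\eqref{Jacobi} rewrites such a product in combs ending in $y$. The comb with the same ordering is reached by a composite of maps $\alpha$, and in all other terms $x$ occurs earlier. This rewriting is triangular with isomorphisms on the diagonal, hence bijective. So the comb condition holds, and Proposition~\ref{Comb to Lie} applies.
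\end{proof}

\section{Finitely many multiplications}\label{Finite}

In this section $\K$ is a field. We show that a finite-dimensional space of multiplications leaves room for one bracket only. We need the following result, which goes back to Baaj and Skandalis~\cite{BS} in the unitary case.

\begin{theorem}[Davydov {\cite[Section~5]{Davydov}}]\label{Fixed}
Let $M\neq0$ be a finite-dimensional vector space over any field. Let $\Psi$ be an automorphism of $M\otimes M$ such that $\Psi_{12}\Psi_{13}\Psi_{23}=\Psi_{23}\Psi_{12}$. Then $M\cong H\otimes M_H$ for a Hopf algebra $H$, where
\[
M_H=\{e\in M\mid\Psi(e\otimes m)=e\otimes m\text{ for all }m\in M\}.
\]
In particular, $M_H\neq0$.\qed
\end{theorem}

\begin{proposition}\label{Rigidity}
Let $P$ satisfy the comb condition, with $P(1)=\K$ and with $M=P(2)$ non-zero and finite-dimensional. Then $\dim M=1$, and $P$ is the operad of quasi-Lie algebras.
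\end{proposition}
\begin{proof}
For $m\in M$ write $x\cdot_my=m(x,y)$, and define $\bar m$ by $y\cdot_{\bar m}x=x\cdot_my$. We use the proof of Proposition~\ref{Comb to Lie} with $X=Y=Z=\K$, generated by $x$, $y$, $z$. Identify $A_Z$ and $A_X$ with $M\otimes M$, letting $a\otimes b$ correspond to $(x\cdot_ay)\cdot_bz$ and to $x\cdot_a(y\cdot_bz)$ respectively. Then $\alpha$ becomes an automorphism $W$ of $M\otimes M$. Reading operation symbols from left to right, the pentagon axiom is
\[
W_{12}W_{23}=W_{23}W_{13}W_{12}.
\]
So Theorem~\ref{Fixed} applies to $\Psi=W_{21}$, and gives $e\neq0$ with $W(m\otimes e)=m\otimes e$ for all $m$.

Put $[x,y]=x\cdot_ey$. Applied to $m\otimes e$, equation~\eqref{Jacobi} says that $[x\cdot_my,z]=x\cdot_m[y,z]+y\cdot_{\bar m}[x,z]$, that is,
\begin{equation}\label{Derivation}
[x\cdot_my,z]=x\cdot_m[y,z]+[x,z]\cdot_my .
\end{equation}
Add to~\eqref{Derivation} the same equation with $y$ and $z$ exchanged. For $m=e$ the sum is $[x,[y,z]+[z,y]]=0$. This means that $e\otimes(e+\bar e)=0$, so the bracket is anticommutative. For general $m$ the sum now becomes
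\[
[x\cdot_my,z]-[x,y]\cdot_mz=[x,z]\cdot_my-[x\cdot_mz,y].
\]
The left side lies in $A_Z$ and the right side in $A_Y$, so both vanish. Hence $m\otimes e=e\otimes m$, and $M=\K e$. Thus $W=1$ and $\bar e=-e$, so the tensor structure of Proposition~\ref{Comb to Lie} is the ordinary one.
\end{proof}

Finite dimension is essential here. The next example linearises a well-known set-theoretic solution of the pentagon equation on the unit interval; see~\cite{KS}.

\begin{example}\label{Exotic}
For vector spaces $X$ and $Y$, let $X\boxtimes Y$ be the direct sum of copies of $X\otimes Y$ indexed by the rational numbers $0<t<1$. In the summand $t$, give $X$ weight $t$ and $Y$ weight $1-t$, and multiply weights in iterated products. Every bracketed product of $X_1$, \dots, $X_n$ is then a sum of copies of $X_1\otimes\dots\otimes X_n$, one for each family of positive rational weights with sum~$1$. Let $\alpha$ and $\tau$ be the identifications which preserve the weight of each factor. Both routes around the pentagon or the hexagon preserve weights, so they agree.

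The resulting variety of Lie type has a bracket $[-,-]_t$ for each $t$. Its identities are $[x,y]_t=-[y,x]_{1-t}$ and
\[
\bigl[[x,y]_{\frac{a}{a+b}},z\bigr]_{a+b}=\bigl[x,[y,z]_{\frac{b}{b+c}}\bigr]_a-\bigl[y,[x,z]_{\frac{a}{a+c}}\bigr]_b
\]
for positive rationals with $a+b+c=1$. It is action representable and (LACC). The actor of its simple abelian object $\K$ is $\Hom(\K\boxtimes\K,\K)$, which is infinite-dimensional. For vector spaces and for (quasi-)Lie algebras, the actor of $\K$ is zero or simple abelian. So this variety is not equivalent to any of those, even as an abstract category.
\end{example}

\section{What about characteristic two?}\label{Two}

In this section $\K$ is a field of characteristic $2$ and there is one multiplication, written as a bracket. We study the varieties with $\Lie\subseteq\V\subseteq\qLie$.

In a quasi-Lie algebra, $q(x)=[x,x]$ is additive, satisfies $q(\lambda x)=\lambda^2q(x)$, and takes central values by the Jacobi identity. Let $\Qn_n\subseteq\qLie$ be defined by the vanishing of $q$ on all monomials of degree at least $n$. These varieties are homogeneous, and $\Qn_1=\Lie$.

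For a vector space $V$, let $H_V=V\oplus S^2V$, with $[v,w]=vw\in S^2V$ and $S^2V$ central. Any Lie subalgebra $\mathfrak g$ of $\gl(V)$ acts on $H_V$ by derivations. In the quasi-Lie algebra $\mathfrak g\ltimes H_V$ we have
\begin{equation}\label{Square}
q(d+v+s)=v^2\qquad(d\in\mathfrak g,\ v\in V,\ s\in S^2V).
\end{equation}

\begin{proposition}\label{Between}
Every variety between $\Lie$ and $\qLie$ satisfies $\V\sim\Lie$ and has representable representations. The chain $\Lie=\Qn_1\subset\Qn_2\subset\cdots\subset\qLie$ is strictly increasing.
\end{proposition}
\begin{proof}
A representation of a quasi-Lie algebra on $X$ is pulled back from the standard representation of the Lie algebra $\gl(X)$. So $\qLie\sim\Lie$ by Lemma~\ref{Modules}, and the same holds for the varieties in between. Now use Lemma~\ref{Transfer}.

Let $\mathfrak g$ consist of the strictly upper triangular matrices on $V=\K^n$. The $V$-components of the monomials of degree $k$ in $\mathfrak g\ltimes H_V$ span the space generated by the vectors $d_1\cdots d_{k-1}v$. This space is non-zero exactly when $k\leq n$. By~\eqref{Square}, the algebra lies in $\Qn_{n+1}$ but not in $\Qn_n$.
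\end{proof}

\begin{remark}
This contradicts the characteristic $2$ case of \cite[Proposition~5.1 and Theorem~6.1]{GTVV}. The proof there replaces an identity by a non-trivial multilinear consequence. That is possible inside $\Lie$, but the identity $q([x,y])=0$ has no such consequence inside $\qLie$.
\end{remark}

\begin{proposition}\label{Three}
A homogeneous variety between $\Lie$ and $\qLie$ is action representable if and only if it is $\Lie$, $\Qn_2$ or $\qLie$.
\end{proposition}
\begin{proof}
In $\Lie$ and $\qLie$ the actor is $\Der(X)$. Let $B$, $X\in\Qn_2$. By additivity of $q$, a quasi-Lie action $B\ltimes X$ lies in $\Qn_2$ if and only if $q([b,x])=0$ for all $b\in B$, $x\in X$. The derivations $d$ with $q\circ d=0$ form a Lie subalgebra of $\Der(X)$, which is therefore the actor of $X$ in $\Qn_2$.

Now let $\V$ be any other homogeneous variety in this range. Choose monomials forming a basis of the free Lie algebra over $\F_2$, hence over $\K$. The values of $q$ are central, so the kernel of the map from a free quasi-Lie algebra to the free Lie algebra is spanned by the $q(f)$ with $f$ in this basis. Thus $\V$ is defined within $\qLie$ by a non-empty set of identities
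\[
h=\sum_ic_i\,q(f_i)=0,
\]
where the $c_i$ are non-zero and the $f_i$ are distinct basis monomials of one type, say of degree $n$. If $n=1$ occurs, then $\V=\Lie$. If not, and $n=2$ occurs, then $\V=\Qn_2$. So $n\geq3$ in all of them, and $\Qn_3\subseteq\V$.

Fix such an $h$. Let $V$ be the free associative algebra on its variables, truncated above degree $n$. If $d\in\gl(V)$ and $d^2=0$, then $\K d\ltimes H_V$ lies in $\Qn_3\subseteq\V$ by~\eqref{Square}. Suppose that $H_V$ has an actor, and let $\mathfrak a$ be its image in $\Der(H_V)$. Then $\mathfrak a\ltimes H_V$ lies in $\V$, being a quotient of $[H_V]\ltimes H_V$. Moreover $\mathfrak a$ contains every $d$ as above, hence the Lie algebra $\mathfrak{sl}(V)$ generated by the off-diagonal matrix units. So $h$ vanishes on $\mathfrak{sl}(V)\ltimes H_V$.

Substitute $\ell_x+x$ for each variable $x$, where $\ell_x\in\mathfrak{sl}(V)$ is the nilpotent operator of left multiplication by $x$. Modulo $S^2V$, the monomial $f_i$ evaluates to $\ell_{v_i}+v_i$, where $v_i$ is its expansion in commutators. Write $v_i=\sum_w\epsilon_{iw}w$ in terms of words, with $\epsilon_{iw}\in\F_2$. By~\eqref{Square},
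\[
0=\sum_ic_iv_i^2=\sum_w\Bigl(\sum_ic_i\epsilon_{iw}\Bigr)w^2\qquad\text{in }S^2V.
\]
Hence $\sum_ic_iv_i=0$. This is impossible, since the free Lie algebra embeds in the free associative algebra.
\end{proof}

\section{Conclusion and final remarks}\label{Conclusion}

We first state the result which needs no assumption on the base ring, the operations or the identities.

\begin{theorem}\label{Main General}
Let $\V$ be a variety of algebras over a commutative ring.
\begin{enumerate}
\item $\V$ has representable representations if and only if $\V\sim\W$ for a variety $\W$ of Lie type. One may then take $\W=\Vm$, and $\gl(X)$ represents the representations on $X$.
\item If $\V$ is operadic, then the following are equivalent: $\V$ has representable representations; $\V$ is action representable; $\V$ is {\rm(LACC)}; $\V$ is of Lie type.
\end{enumerate}
\end{theorem}
\begin{proof}
In (1), necessity follows from Propositions~\ref{RR to Comb} and~\ref{Comb to Lie}. Sufficiency follows from Proposition~\ref{Lie to AR} and Lemmas~\ref{AR to RR} and~\ref{Transfer}, with $\Der(X)=\gl(X)$ for abelian $X$. For (2), use in addition $\V=\Vm$ and Proposition~\ref{LACC}.
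\end{proof}

Now let $\K$ be a field, and suppose that no operation is unary. Write $0$ for the trivial variety and $\Vect$ for the variety of abelian algebras. An \defn{interpretation} assigns to each $n$-ary symbol of $\Omega$ a multilinear Lie polynomial in $n$ variables, non-zero for at least one binary symbol. It turns $\Lie$, $\qLie$ and the $\Qn_n$ into term equivalent varieties with operations $\Omega$, which we denote by the same names.

\begin{theorem}\label{Main Field}
Let $\V$ be a variety of algebras over any field, with no unary operations, finitely many binary operations, and any number of operations of higher arity. In what follows, $\Lie$, $\Qn_2$ and $\qLie$ are taken with respect to some interpretation.
\begin{enumerate}
\item $\V$ has representable representations if and only if $\V\sim0$, $\V\sim\Vect$ or $\V\sim\Lie$. In the last case $\V$ contains $\Lie$.
\item If $\V$ is homogeneous, for instance if the field is infinite, then it has representable representations if and only if $\V=0$, $\V=\Vect$ or $\Lie\subseteq\V\subseteq\qLie$.
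\item If $\V$ is homogeneous, then it is action representable if and only if it is $0$, $\Vect$, $\Lie$ or, in characteristic $2$, one of $\Qn_2$ and $\qLie$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Sufficiency is Lemma~\ref{Transfer}. Conversely, by Proposition~\ref{RR to Comb}, $\V\sim\Vm$ and the operad $P$ satisfies the comb condition. Here $P(1)$ is $0$ or $\K$, and $P(2)$ is spanned by the binary operations and their opposites. If $P(1)=0$, then $\Vm=0$. If $P(1)=\K$ and $P(2)=0$, then $\Vm=\Vect$. Otherwise Proposition~\ref{Rigidity} gives $\Vm=\qLie$ for some interpretation, and $\qLie\sim\Lie$. In that case $\V$ contains each $\gl(X)$ by Lemma~\ref{Transfer}. It then contains every Lie algebra, by the Poincar\'e--Birkhoff--Witt theorem.

(2) We now have $\V\subseteq\Vm$. If $\V\sim\Vect$, then $\V$ contains all abelian algebras by Lemma~\ref{Modules}. So necessity follows from the proof of (1). Sufficiency follows from Proposition~\ref{Between}, since $\Lie=\qLie$ outside characteristic~$2$.

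(3) Combine (2) with Lemma~\ref{AR to RR} and Proposition~\ref{Three}.
\end{proof}

For a single multiplication, part (1) can be expressed by ordinary identities.

\begin{corollary}\label{One}
A variety $\V$ of algebras with one multiplication over any field has representable representations if and only if one of the following holds, where $g$ and $h$ denote linear combinations of monomials of degree at least $2$ in $z$:
\begin{enumerate}
\item[(a)] $\V$ satisfies an identity $z=g(z)$;
\item[(b)] $\V$ contains $\Vect$ and satisfies identities $xz=g(x,z)$ and $zx=h(x,z)$;
\item[(c)] $\V$ contains $\Lie$ and satisfies identities
\[
xz+zx=g(x,z),\qquad(xy)z-x(yz)+y(xz)=h(x,y,z).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
An element $u\in E(S)$ lies in $J(S)$ exactly when $\V$ satisfies some identity $u=g$ of this form, as one sees by subtracting from an identity its value at $z=0$. So the three cases of Theorem~\ref{Main Field}(1) imply (a), (b) and (c) respectively. Conversely, (a) gives $U(S)=0$ and (b) gives $U(S)=\K$. In case (c), $U(S)$ is generated by the elements $sz$ for $s\in S$. These map to free generators of the free associative algebra $U_{\Lie}(S)$, so $U(S)\to U_{\Lie}(S)$ is bijective.
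\end{proof}

\begin{example}\label{Product}
Over $\F_q$, consider the products $L\times B$ of a Lie algebra $L$ and a commutative associative algebra $B$ satisfying $x^q=x$. On such a product, $x\mapsto x^q$ is the projection onto $B$, so subalgebras and ideals split accordingly. These algebras thus form a variety, equivalent to the product of the two categories. The second factor has no non-zero abelian algebra, so this is an inhomogeneous variety as in case~(c). For $q=2$ it is even action representable, because Boolean rings are~\cite{BJK2}.
\end{example}

The method also covers varieties of non-associative rings.

\begin{corollary}
A variety $\V$ of algebras with one multiplication over a commutative ring $\K$ has representable representations if and only if $\V\sim\W$, where $\W$ consists of the quasi-Lie algebras satisfying $\mathfrak a x=0$ and $\mathfrak b(xy)=0$ for some ideals $\mathfrak a\subseteq\mathfrak b$ of $\K$.
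\end{corollary}
\begin{proof}
Such a $\W$ is of Lie type, for $X\boxtimes Y=\K/\mathfrak b\otimes X\otimes Y$ on $\K/\mathfrak a$-modules. Conversely, the operad of $\V$ has $P(1)=\K/\mathfrak a$ for some $\mathfrak a$, and $M=P(2)$ is generated by $xy$ and $yx$. The comb condition survives reduction modulo a maximal ideal $\mathfrak m$. By Proposition~\ref{Rigidity}, $yx=-xy$ in each $M/\mathfrak mM$. By Nakayama's lemma, $xy$ generates $M$, so $M\cong\K/\mathfrak b$ with $\mathfrak b\supseteq\mathfrak a$. Now $\alpha$ and $\tau$ are the ordinary constraints multiplied by units $\lambda$ and $\varepsilon$ of $\K/\mathfrak b$. The pentagon gives $\lambda^2=\lambda^3$ and the hexagon gives $\lambda^2\varepsilon=\lambda\varepsilon^2$. So $\lambda=\varepsilon=1$ and $\Vm=\W$.
\end{proof}

Two problems are left open.

\subsection{First question}
Which inhomogeneous varieties over a finite field are action representable? They must occur in Theorem~\ref{Main Field}(1), and Example~\ref{Product} shows that some do exist, but we have not classified them. By Propositions~\ref{Between} and~\ref{Three}, the answer does not depend on the representation identities alone.

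\subsection{Second question}
Can one describe all tensor structures on vector spaces? By Proposition~\ref{Rigidity}, new varieties can arise only when $\K\boxtimes\K$ is infinite-dimensional, as in Example~\ref{Exotic}. Such a description would turn Theorem~\ref{Main General} into an explicit list for infinitely many multiplications as well.

\end{document}
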